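\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\begin{document}
\title{\bf \large A sharp criterion for the Thomas--Fermi approximation
of ground states under nonlinear confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition on a repulsive nonlinear confinement
for the Thomas--Fermi approximation to have an $H^1$ error of order $\epsilon^2$.
The criterion holds in every dimension and admits exponential, Gaussian, and faster growth.
For smooth, rapidly decaying Thomas--Fermi profiles in general, the optimal rate
turns out to be only $\epsilon^{3/2}$. The proofs combine an exact coercivity identity,
a truncation of the first correction, and a compactness argument.
\end{abstract}

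A defocusing medium can hold a localized wave without any linear potential if the
strength of its nonlinearity increases from the center to the periphery. This mechanism
was found in Refs.~\cite{B1,B2}, for algebraic growth as well as for exponential and
Gaussian growth. The steep profiles were later used to study three-dimensional
modes \cite{Driben}. The main analytical tool in this literature is the
Thomas--Fermi (TF) approximation, in which the Laplacian is dropped from the stationary equation.

Malomed and Pelinovsky \cite{MP} justified this approximation in dimensions $d\leq 3$.
They obtained a locally unique stationary state within $\mathcal{O}(\epsilon^2)$ of the TF
profile in $H^1$, provided that the nonlinearity coefficient $V$ satisfies
\begin{equation}\label{MP}
\nabla\log V\in H^2(\R)\quad (d=1),\qquad \nabla\log V\in H^3(\R^d)\quad (d=2,3).
\end{equation}
This allows algebraic growth but excludes exponential and Gaussian growth. In particular, they left
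open whether an explicit soliton of the Gaussian model is connected to the TF profile by a
family of stationary states. Our aim is to determine exactly for which $V$ their error
bound holds. The answer also settles their question.

Related results concern different situations. With a linear trap, the TF profile has compact
support and a Painlev\'e-II layer forms at its edge \cite{GP,KS}. For logistic equations on
$\R^d$, existence and uniqueness of positive solutions were studied in Refs.~\cite{DM,DD} under
restrictions on the coefficients at infinity. On bounded domains, the logistic steady state
converges to the carrying capacity in $L^\infty\cap H^1$ as the diffusion tends to zero
\cite{DNZ,RB}. There the limiting profile is bounded away from zero, whereas its
decay is the main difficulty here. We know of no earlier extension of the error bound of
Ref.~\cite{MP} to steep confinement, and of no converse to it.

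The stationary problem reads
\begin{equation}\label{eq}
-\epsilon^2\Delta u+V(x)u^3-u=0,\qquad x\in\R^d,\quad d\geq 1 .
\end{equation}
Our only standing assumption is that $V$ is continuous and $V\geq V_0>0$.
By a \emph{ground state} we mean a positive continuous solution of (\ref{eq}) in the sense
of distributions, with no condition at infinity. It belongs to $W^{2,p}_{\rm loc}$ for all
$p<\infty$, and hence to $C^1$. The TF profile is $u_0=V^{-1/2}$. Whenever
$\Delta u_0\in L^2_{\rm loc}$, we define
\begin{equation}\label{defs}
g:=\Delta u_0,\qquad F:=\frac{\Delta u_0}{u_0},\qquad
\mu(\lambda):=\int_{\{|F|>\lambda\}}\frac{dx}{V(x)} .
\end{equation}
Thus $\mu(\epsilon^{-2})$ is the TF mass of the region where the neglected term
$\epsilon^2\Delta u_0$ exceeds the retained term $u_0$ in size. The main result is the following criterion.

\begin{theorem}\label{thm-main}
The following two statements are equivalent.
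\begin{itemize}
\item[(a)] There are $\epsilon_0,C_0>0$ such that, for all $\epsilon\in(0,\epsilon_0)$,
problem (\ref{eq}) has a ground state $u_0+U_\epsilon$ with
$\|U_\epsilon\|_{H^1}\leq C_0\epsilon^2$.
\item[(b)] $\Delta u_0\in H^1(\R^d)$ and $\mu(\lambda)=\mathcal{O}(\lambda^{-3})$ as $\lambda\to\infty$.
\end{itemize}
When they hold, the expansion
\begin{equation}\label{expansion}
\left\|U_\epsilon-\tfrac12\epsilon^2\Delta u_0\right\|_{H^1}=o(\epsilon^2),\qquad\epsilon\to0,
\end{equation}
is valid if and only if $\mu(\lambda)=o(\lambda^{-3})$.
\end{theorem}

Two further results complement the criterion. The first shows that the state in (a) is
unique among all positive solutions and lies on a global branch.

\begin{theorem}\label{thm-branch}
Let $\Delta u_0\in L^2(\R^d)$. For every $\epsilon>0$, problem (\ref{eq}) has exactly one
ground state $u_0+U_\epsilon$, and
\begin{equation}\label{universal}
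\|U_\epsilon\|_{L^2}\leq\epsilon^2\|\Delta u_0\|_{L^2},\qquad
\|\nabla U_\epsilon\|_{L^2}\leq\epsilon\|\Delta u_0\|_{L^2}.
\end{equation}
With $U_0:=0$, the map $\epsilon\mapsto U_\epsilon$ is continuous from $[0,\infty)$ to $H^1(\R^d)$.
\end{theorem}

The second shows that the condition on $\mu$ is automatic for convex wells,
although it cannot be omitted in general.

\begin{theorem}\label{thm-rate}
\begin{itemize}
\item[(i)] If $\Delta u_0\in H^1(\R^d)$ and the sets $\{V<t\}$ are convex for all sufficiently large $t$,
then $\mu(\lambda)=o(\lambda^{-3})$, so that (\ref{expansion}) holds.
\item[(ii)] If $\Delta u_0\in H^1(\R^d)$, then $\|U_\epsilon\|_{H^1}=o(\epsilon^{3/2})$ as $\epsilon\to0$.
\item[(iii)] Let $d\geq1$, and let $\omega$ be any positive function with $\omega(\epsilon)\to0$ as $\epsilon\to0$.
There is a smooth $V$ such that $u_0$ is a Schwartz function and
$$
\limsup_{\epsilon\to0}\frac{\|U_\epsilon\|_{H^1}}{\omega(\epsilon)\epsilon^{3/2}}=\infty .
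$$
\end{itemize}
\end{theorem}

Below, $\|\cdot\|$ is the norm of $L^2(\R^d)$, and $B_R(x_0)$ is the ball of radius $R$
about $x_0$, with $B_R=B_R(0)$. We denote by $\chi_R$ a Lipschitz cutoff with $0\leq\chi_R\leq1$
and $|\nabla\chi_R|\leq1/R$, equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$.
We start with a standard consequence of the method of sub- and supersolutions and of the
Keller--Osserman barrier (compare Refs.~\cite{Brezis,DM}).

\begin{lemma}\label{lem-exist}
Every ground state satisfies $u\leq V_0^{-1/2}$. For each $\epsilon_1>0$ there is a continuous
function $\phi\geq0$, $\phi\not\equiv0$, such that a ground state $u\geq\phi$ exists for all
$\epsilon\in(0,\epsilon_1]$.
\end{lemma}

\begin{proof}
The function $v=u-V_0^{-1/2}$ satisfies $\epsilon^2\Delta v\geq V_0v^3$ where it is positive. The function
$$
W(x)=\sqrt{\frac{2d+8}{V_0}}\;\frac{\epsilon R}{R^2-|x|^2}
$$
satisfies $\epsilon^2\Delta W\leq V_0W^3$ in $B_R$ and blows up on $\partial B_R$.
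The maximum principle gives $v\leq W$, and $R\to\infty$ yields $v\leq0$.

Take a ball on which the first Dirichlet eigenvalue of $-\Delta$ is at most $1/(2\epsilon_1^2)$.
Let $\phi$ be the positive eigenfunction, extended by zero and scaled so that $V\phi^2\leq1/2$.
For $\epsilon\leq\epsilon_1$ it is a weak subsolution lying below the supersolution $V_0^{-1/2}$.
Hence the Dirichlet problem with zero data on every larger ball has a solution between these two
functions. By interior estimates, a subsequence converges to a solution $u\geq\phi$ on $\R^d$,
which is positive by the strong maximum principle.
\end{proof}

The argument of Ref.~\cite{MP} linearizes the equation at $u_0$ and estimates the relative
error $u/u_0-1$, whose source term $F$ does not decay for steep confinement. We estimate the absolute
error instead, and we factor the nonlinearity exactly. For a ground state $u$, put $U=u-u_0$ and $w=u/u_0$.
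Then (\ref{eq}) becomes
\begin{equation}\label{eqU}
-\epsilon^2\Delta U+qU=\epsilon^2g,\qquad q:=w+w^2 .
\end{equation}
On the space $X=\{v\in H^1(\R^d):wv\in L^2(\R^d)\}$, in which compactly supported functions are dense,
we introduce the form
$$
Q(v_1,v_2):=\int\left(\epsilon^2\nabla v_1\cdot\nabla v_2+qv_1v_2\right)dx,\qquad Q(v):=Q(v,v).
$$
We have no uniform upper bound or positive lower bound on $w$. Nevertheless, $Q$ is coercive
with an absolute constant. The proof uses the classical ground-state substitution
(see, e.g., Ref.~\cite{LM}) and Agmon's exponential weights \cite{Agmon}.

\begin{lemma}\label{lem-coercive}
For every $\epsilon>0$ and every ground state,
\begin{equation}\label{coercive}
Q(v)\geq\int(1+w)v^2dx,\qquad v\in X .
\end{equation}
If $g\in L^2(\R^d)$, then $U\in X$, the bounds (\ref{universal}) hold, and
\begin{equation}\label{weak}
Q(U,v)=\epsilon^2\int gv\,dx,\qquad v\in X .
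\end{equation}
\end{lemma}

\begin{proof}
Testing (\ref{eq}) with $v^2/u$, where $v\in C_c^\infty(\R^d)$, gives
\begin{equation}\label{picone}
\int\left(\epsilon^2|\nabla v|^2+(w^2-1)v^2\right)dx=\epsilon^2\int u^2\left|\nabla\frac vu\right|^2dx\geq0 .
\end{equation}
By density, the left side is nonnegative on $X$, which is (\ref{coercive}).

Let $g\in L^2$. Then $u_0\in H^2_{\rm loc}$, and we may test (\ref{eqU}) with $\chi^2U$ for any
compactly supported Lipschitz function $\chi$:
\begin{equation}\label{IMS}
Q(\chi U)=\epsilon^2\int\chi^2gU\,dx+\epsilon^2\|U\nabla\chi\|^2 .
\end{equation}
Together with (\ref{coercive}), this implies
\begin{equation}\label{weighted}
\|\chi U\|\leq\epsilon^2\|\chi g\|+\epsilon\|U\nabla\chi\| .
\end{equation}
Take $\chi=(e^{-\sigma|x|}-\tau)_+$ with $\sigma,\tau>0$ and let $\tau\to0$. Since $U$ is bounded by Lemma~\ref{lem-exist}, we get
$(1-\epsilon\sigma)\|e^{-\sigma|x|}U\|\leq\epsilon^2\|g\|$.
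The limit $\sigma\to0$ gives $\|U\|\leq\epsilon^2\|g\|$. Now (\ref{IMS}) with $\chi=\chi_R$ and $R\to\infty$
shows that $U\in X$, and (\ref{weak}) follows by density. Finally,
$\epsilon^2\|\nabla U\|^2\leq Q(U)\leq\epsilon^2\|g\|\|U\|\leq\epsilon^4\|g\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-branch}]
Only uniqueness and continuity remain. For uniqueness we use a variant of the argument of Brezis and Oswald \cite{BO}.
If $u_1,u_2$ are ground states, then $v=u_1-u_2$ is in $H^1$ by Lemma~\ref{lem-coercive} and solves
$$
-\epsilon^2\Delta v+(Vu_1^2-1)v+Vu_2(u_1+u_2)v=0 .
$$
Testing with $\chi_R^2v$ and using (\ref{picone}) for $u_1$, we find
$$
\int Vu_2(u_1+u_2)\chi_R^2v^2dx\leq\epsilon^2R^{-2}\|v\|^2 .
$$
Letting $R\to\infty$ gives $v=0$.

Continuity at $\epsilon=0$ follows from (\ref{universal}). Let $\epsilon_n\to\epsilon>0$.
By Lemma~\ref{lem-exist} and uniqueness, the corresponding ground states lie between a fixed $\phi$ and $V_0^{-1/2}$.
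They are precompact in $C^1_{\rm loc}$, and each limit is a ground state for $\epsilon$. Thus
$U_{\epsilon_n}-U_\epsilon\to0$ in $C^1_{\rm loc}$. By (\ref{weak}), identity (\ref{IMS}) also holds for $\chi=1-\chi_R$, so
$$
Q((1-\chi_R)U_{\epsilon_n})\leq\epsilon_n^4\|g\|\,\|(1-\chi_R)g\|+\epsilon_n^6R^{-2}\|g\|^2 .
$$
The tails are therefore uniformly small in $H^1$, and the convergence holds in $H^1(\R^d)$.
\end{proof}

The gradient bound in (\ref{universal}) is one power of $\epsilon$ short of statement (a).
To see when this power can be recovered, we use
$$
M(\lambda):=\int_{\{|F|>\lambda\}}g^2dx,\qquad N(\lambda):=\big\|g\min\{1,|F|/\lambda\}\big\| .
$$
Since $g^2=F^2/V$, the layer-cake formula gives
\begin{equation}\label{layer}
\lambda^2\mu(\lambda)\leq M(\lambda)\leq N(\lambda)^2
=\frac4{\lambda^2}\int_0^\lambda s^3\mu(s)\,ds+2\int_\lambda^\infty s\mu(s)\,ds .
\end{equation}
Hence, for $g\in L^2$ and $0<\gamma<2$, we have as $\lambda\to\infty$
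\begin{equation}\label{equiv}
\mu=\mathcal{O}(\lambda^{-2-\gamma})\iff M=\mathcal{O}(\lambda^{-\gamma})\iff N^2=\mathcal{O}(\lambda^{-\gamma}),
\end{equation}
and the same holds with $o$ in place of $\mathcal{O}$.
The upper estimate comes from comparing $U$ with the formal correction $\epsilon^2g/2$,
truncated where it is no longer small relative to $u_0$.

\begin{lemma}\label{lem-upper}
Let $g\in H^1(\R^d)$. For every $\epsilon>0$,
\begin{equation}\label{upper}
\|\nabla U\|\leq3\epsilon^2\|\nabla g\|+4\epsilon N\!\left(\frac1{2\epsilon^2}\right).
\end{equation}
If $N(\lambda)^2=o(\lambda^{-1})$ as $\lambda\to\infty$, then (\ref{expansion}) holds.
\end{lemma}

\begin{proof}
Set $\lambda=1/(2\epsilon^2)$, $N=N(\lambda)$, and
$$
g_1=\max\{-\lambda u_0,\min\{g,\lambda u_0\}\},\qquad g_2=g-g_1,\qquad\theta=\frac{\epsilon^2g_1}{u_0}.
$$
Then $|\theta|=\frac12\min\{1,|F|/\lambda\}$, so $\|\theta g_1\|\leq N/2$. Also $\|g_2\|\leq N$.

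We first estimate $\nabla g_2$. Let $z=|g_2|=(|g|-\lambda u_0)_+\in H^1_{\rm loc}\cap L^2$, and let $A$
be the $L^2$ norm of $\nabla g$ on the set $\{|F|>\lambda\}=\{z>0\}$. The gradient of $\chi_R^2z$ vanishes
almost everywhere outside this set, and $\Delta u_0=g$. Therefore
\begin{align*}
\|\nabla(\chi_Rz)\|^2-\|z\nabla\chi_R\|^2&=\int\nabla z\cdot\nabla(\chi_R^2z)\,dx\\
&=\int\nabla|g|\cdot\nabla(\chi_R^2z)\,dx+\lambda\int\chi_R^2zg\,dx\\
&\leq A\big(\|\nabla(\chi_Rz)\|+\|z\nabla\chi_R\|\big)+\lambda N^2 .
\end{align*}
Letting $R\to\infty$, we obtain
\begin{equation}\label{g2}
\|\nabla g_2\|=\|\nabla z\|\leq A+\sqrt\lambda\,N,\qquad\|\nabla g_1\|\leq2\|\nabla g\|+\sqrt\lambda\,N .
\end{equation}
Moreover, $w|g_1|\leq|g|+\lambda|U|\in L^2$, so $g_1\in X$.

Put $r=U-\frac12\epsilon^2g_1\in X$. From $q-2=(w+2)(w-1)$ and $w-1=U/u_0$, we get
$\epsilon^2(q-2)g_1=(w+2)\theta(r+\frac12\epsilon^2g_1)$. Thus (\ref{weak}) with $v=r$ becomes
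\begin{align*}
Q(r)={}&\epsilon^2\int g_2r\,dx-\frac12\int\theta(w+2)r^2dx\\
&-\frac{\epsilon^2}4\int\theta g_1(w+2)r\,dx-\frac{\epsilon^4}2\int\nabla g_1\cdot\nabla r\,dx .
\end{align*}
By (\ref{coercive}) and $|\theta|\leq1/2$, the second term on the right is at most $Q(r)/2$.
Each of $\|r\|$, $\|wr\|$, and $\epsilon\|\nabla r\|$ is at most $Q(r)^{1/2}$. It follows that
\begin{equation}\label{Qr}
Q(r)\leq\frac{11}4\epsilon^2N\,Q(r)^{1/2}-\epsilon^4\int\nabla g_1\cdot\nabla r\,dx,
\end{equation}
and hence $Q(r)^{1/2}\leq\frac{11}4\epsilon^2N+\epsilon^3\|\nabla g_1\|$. Consequently,
$\|\nabla U\|\leq\frac{11}4\epsilon N+\frac32\epsilon^2\|\nabla g_1\|$. Inserting (\ref{g2}) gives
(\ref{upper}), because $\frac{11}4+\frac3{2\sqrt2}<4$.

Suppose now that $N=o(\epsilon)$. Since $A\to0$ by dominated convergence, (\ref{g2}) shows that $g_1\to g$ in $H^1$.
We have $Q(r)=\mathcal{O}(\epsilon^6)$, so $\epsilon^{-2}r$ is bounded in $H^1$ and tends to zero in $L^2$.
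It therefore tends to zero weakly in $H^1$, and the integral in (\ref{Qr}) is $o(\epsilon^2)$.
Thus $Q(r)=o(\epsilon^6)$ and $\|r\|_{H^1}=o(\epsilon^2)$, which proves (\ref{expansion}).
\end{proof}

The converse rests on a local rigidity property: if $g$ is a nonzero constant on a ball,
then no constant $U$ solves (\ref{eqU}) there. The next lemma makes this quantitative.

\begin{lemma}\label{lem-lower}
Let $g\in H^1(\R^d)$. There is a constant $C$, depending only on $d$, such that for all $\epsilon>0$ and $x_0\in\R^d$,
\begin{equation}\label{lower-local}
\epsilon^2\int_{B_\epsilon(x_0)\cap\{|F|>\epsilon^{-2}\}}g^2dx\leq
C\int_{B_{2\epsilon}(x_0)}\left(|\nabla U|^2+\epsilon^4|\nabla g|^2\right)dx .
\end{equation}
Consequently,
\begin{equation}\label{lower}
\epsilon^2M(\epsilon^{-2})\leq2^dC\left(\|\nabla U\|^2+\epsilon^4\|\nabla g\|^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Estimate (\ref{lower}) follows by integrating (\ref{lower-local}) in $x_0$.
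After the substitution $x\mapsto x_0+\epsilon x$, it suffices to prove the following claim.
Let $a,U\in H^2(B_2)\cap C(\overline{B_2})$ satisfy $a>0$, $a+U>0$, $g:=\Delta a\in H^1(B_2)$, and
\begin{equation}\label{local-eq}
-\Delta U+f(a,U)=g,\qquad f(a,U):=2U+\frac{3U^2}a+\frac{U^3}{a^2}.
\end{equation}
Then $\int_Eg^2dx\leq C\eta^2$, where
$$
E:=B_1\cap\{|g|>a\},\qquad\eta^2:=\int_{B_2}\left(|\nabla U|^2+|\nabla g|^2\right)dx .
$$

If the claim fails, there are such pairs $(a_n,U_n)$ with
\begin{equation}\label{contra}
\int_{E_n}g_n^2dx>n\eta_n^2 .
\end{equation}
Equation (\ref{local-eq}) is homogeneous of degree one in $(a,U)$, so we may assume that $\|g_n\|_{L^2(B_2)}=1$.
Then $\eta_n\to0$. We pass to subsequences without further mention. If $c_n$ is the mean of $g_n$ on $B_2$,
the Poincar\'e inequality gives $\|g_n-c_n\|_{L^2(B_2)}\leq C\eta_n$, and hence $c_n\to c\neq0$.
Let $p_n\in H^1_0(B_2)$ solve $\Delta p_n=g_n-c_n$, so that $\|p_n\|_{H^1(B_2)}\leq C\eta_n$. The function
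$$
h_n:=a_n-p_n+\frac{c_n}{2d}(4-|x|^2)
$$
is harmonic in $B_2$ and has the same boundary values as $a_n$. It is therefore nonnegative.

Suppose first that $h_n(0)\to\infty$. By Harnack's inequality, $h_n\geq4|c_n|$ on $B_1$ for large $n$.
On $E_n$ we also have $h_n\leq|g_n-c_n|+|p_n|+3|c_n|$. Therefore $|g_n|\leq2|g_n-c_n|+|p_n|$ on $E_n$,
and $\int_{E_n}g_n^2dx\leq C\eta_n^2$. This contradicts (\ref{contra}).

Suppose next that $h_n(0)$ is bounded. Then $h_n$ converges in $C^1(\overline{B_1})$. Thus $a_n\to a_*$ in $H^1(B_1)$
and almost everywhere, where $a_*\geq0$ is smooth and $\Delta a_*=c$. Choose a ball $B\subset B_1$ and $\kappa>0$
such that $a_*\geq2\kappa$ on $B$. If $m_n$ is the mean of $U_n$ on $B_2$, then $U_n-m_n\to0$ in $H^1(B_2)$ and almost
everywhere, and $m_n\to m\in[-\infty,\infty]$.

The inequality $U_n>-a_n$ excludes $m=-\infty$. To exclude $m=+\infty$, note that
$f(a,U)+a=a(w^3-w+1)\geq0$, where $w=1+U/a>0$. For a nonnegative $\varphi\in C_c^\infty(B)$, $\varphi\not\equiv0$, the integrals
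$\int(f(a_n,U_n)+a_n)\varphi\,dx$ are bounded by (\ref{local-eq}). If $m=+\infty$, they tend to infinity by Fatou's lemma.
Hence $m$ is finite.

Now define
$$
\zeta_n:=\left(1-\kappa^{-1}|a_n-a_*|-|U_n-m|\right)_+ .
$$
These functions are bounded in $H^1(B)$ and tend to $1$ almost everywhere. Where $\zeta_n>0$ in $B$, we have
$a_n\geq\kappa$ and $|U_n|\leq|m|+1$, so $f(a_n,U_n)\zeta_n$ is uniformly bounded.
Test (\ref{local-eq}) with $\varphi\zeta_n$ for an arbitrary $\varphi\in C_c^\infty(B)$.
The gradient term tends to zero, and dominated convergence gives
$$
2m+\frac{3m^2}{a_*}+\frac{m^3}{a_*^2}=c\quad\mbox{in }B .
$$
Since $c\neq0$, we have $m\neq0$. Then $1/a_*$ is a root of a fixed quadratic polynomial, so the continuous
function $a_*$ is constant on $B$. This contradicts $\Delta a_*=c\neq0$.
\end{proof}

We record two consequences of the assumption $g\in H^1$. First, $D^2u_0\in H^1$. Indeed,
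$\partial_j\partial_ku_0$ and the $H^1$ function with Fourier transform $\xi_j\xi_k|\xi|^{-2}\hat g$
differ by a harmonic function. This difference is unchanged by convolution with a radial mollifier of
radius $R$. Since $u_0$ is bounded, the convolutions of both terms tend to zero as $R\to\infty$, so the difference vanishes.
Second, the Gagliardo--Nirenberg inequality
$\|D^2u_0\|_{L^3}\leq C\|u_0\|_{L^\infty}^{1/3}\|D^3u_0\|^{2/3}$ \cite{Nirenberg} gives $g\in L^3$.
Hence, for each fixed $t>0$,
\begin{equation}\label{core}
\lambda\int_{\{|F|>\lambda,\ V\leq t\}}g^2dx\leq\sqrt t\int_{\{|F|>\lambda\}}|g|^3dx\to0,\qquad\lambda\to\infty .
\end{equation}
In particular, the condition on $\mu$ in (b) only concerns the region where $V$ is large.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Statement (b) implies (a) by Theorem~\ref{thm-branch}, estimate (\ref{upper}), and (\ref{equiv}) with $\gamma=1$.

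Assume (a). Along a sequence $\epsilon\to0$, the functions $\epsilon^{-2}U_\epsilon$ converge weakly in $H^1$ to some $Z$.
By Lemma~\ref{lem-exist}, $w$ is bounded on compact sets uniformly in $\epsilon$. Also $w\to1$ in $L^2_{\rm loc}$,
so $q\to2$ in $L^2_{\rm loc}$. Passing to the limit in $\Delta u=q\,\epsilon^{-2}U_\epsilon$ in the sense of
distributions, we obtain $\Delta u_0=2Z\in H^1$. Now (\ref{lower}) gives $M(\lambda)=\mathcal{O}(\lambda^{-1})$,
and (b) follows from (\ref{equiv}).

If $\mu=o(\lambda^{-3})$, then (\ref{expansion}) follows from (\ref{equiv}) and Lemma~\ref{lem-upper}.
Conversely, assume (\ref{expansion}). Integrating (\ref{lower-local}) over $|x_0|>R+2\epsilon$ and dividing by $\epsilon^4|B_\epsilon|$, we get
$$
\limsup_{\lambda\to\infty}\ \lambda\int_{\{|F|>\lambda,\ |x|>R+1\}}g^2dx\leq C\int_{|x|>R}|\nabla g|^2dx .
$$
By (\ref{core}), the ball $|x|\leq R+1$ contributes nothing to $\limsup\lambda M(\lambda)$.
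Letting $R\to\infty$ gives $M=o(\lambda^{-1})$, and hence $\mu=o(\lambda^{-3})$.
\end{proof}

By (\ref{upper}) and (\ref{lower}), Theorem~\ref{thm-rate} reduces to estimates on the positive function $u_0$.
Part (i) uses the Taylor-formula argument familiar from pointwise interpolation inequalities \cite{MS}.
Part (ii) uses an elementary sublevel estimate of van der Corput type.

\begin{proof}[Proof of Theorem \ref{thm-rate}]
(i) Let $\{V<t\}$ be convex for $t\geq t_0$. Denote by $P_x(y)$ the Taylor polynomial of degree two of $u_0(x+y)$ at $y=0$,
which is defined for almost every $x$. Put
$$
G_h(x):=\frac1{|B_h|}\int_{B_h}\int_0^1|D^3u_0(x+sy)|^2ds\,dy .
$$
Then $G_h\to|D^3u_0|^2$ in $L^1(\R^d)$ as $h\to0$. By Taylor's formula, for almost every $x$
the mean of $|u_0(x+y)-P_x(y)|^2$ over $y\in B_h$ is at most $Ch^6G_h(x)$.

If $V(x)\geq t_0$, the open convex set $\{V<V(x)\}$ does not contain $x$. Hence $0<u_0(x+y)\leq u_0(x)$ for $y$
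in a half of the ball $B_h$. By equivalence of norms on polynomials of degree at most two,
$h^2|\Delta P_x|$ is bounded by a constant times the root mean square of $P_x$ on this half-ball. Thus
$$
h^2|g(x)|\leq C_1\left(u_0(x)+h^3G_h(x)^{1/2}\right),
$$
where $C_1$ depends only on $d$. Choose $h^2=2C_1/\lambda$. Where $|F|>\lambda$, we have $C_1u_0\leq h^2|g|/2$,
and so $\lambda g^2\leq8C_1^3G_h$. Therefore
$$
\lambda\int_{\{|F|>\lambda,\ V\geq t_0\}}g^2dx\leq8C_1^3\int_{\{|F|>\lambda\}}G_h\,dx\to0 .
$$
Together with (\ref{core}), this gives $M=o(\lambda^{-1})$, and hence $\mu=o(\lambda^{-3})$.

(ii) Consider first a positive function $b$ on $\R$ with $b''\in H^1(\R)$. For $t>0$, let $n(t)$ be the
number of components of the bounded open set $\{|b''|>t\}$. Their left endpoints are distinct points of
$\{|b''|=t\}$, so the area formula gives
$$
\int_0^\infty t\,n(t)\,dt\leq\int_\R|b''b'''|\,dx .
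$$
On each component, $b$ is convex or concave, so the inequality $b<2t/\lambda$ holds on at most two intervals.
If one of them has length $2h$, the second difference of $b$ with step $h$ at its midpoint
lies between $th^2$ and $4t/\lambda$ in absolute value. Thus $h\leq2\lambda^{-1/2}$. It follows that the set
$$
S_{t,\lambda}:=\{t<|b''|\leq2t\}\cap\{|b''|>\lambda b\}
$$
has measure at most $8\lambda^{-1/2}n(t)$. By Fubini's theorem,
\begin{equation}\label{oneD}
\sqrt\lambda\int_{\{|b''|>\lambda b\}}|b''|^2dx=\frac83\int_0^\infty t\sqrt\lambda\,|S_{t,\lambda}|\,dt
\leq\frac{64}3\int_\R|b''b'''|\,dx .
\end{equation}
For fixed $t$, the set $S_{t,\lambda}$ is empty for large $\lambda$, since $b$ has a positive lower bound on bounded sets.
By dominated convergence, the left side of (\ref{oneD}) tends to zero as $\lambda\to\infty$.

At almost every point of $\R^d$, some $j$ satisfies $|\partial_j^2u_0|\geq|g|/d$. Hence
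$$
M(\lambda)\leq d^2\sum_{j=1}^d\int_{\{|\partial_j^2u_0|>\lambda u_0/d\}}|\partial_j^2u_0|^2dx .
$$
Since $D^2u_0\in H^1$, the one-dimensional result applies on almost every line parallel to the $j$th axis,
and the right side of (\ref{oneD}) is integrable in the remaining variables. Dominated convergence gives
$M=o(\lambda^{-1/2})$. The assertion follows from (\ref{equiv}) with $\gamma=1/2$, (\ref{upper}), and (\ref{universal}).

(iii) Choose $\epsilon_n\in(0,1/(2d)]$ such that $\epsilon_n+\omega(\epsilon_n)^2\leq e^{-3n^2}$.
Let $\psi\in C_c^\infty(-\frac12,\frac12)$ satisfy $0\leq\psi\leq1$ and $\psi=1$ on $[-\frac14,\frac14]$.
With $\psi_n(x)=\psi(|x|-n)$, define $V=u_0^{-2}$ by
$$
u_0(x)=\Big(1-\sum_{n\geq1}\psi_n(x)\Big)e^{-|x|^2}
+\sum_{n\geq1}\psi_n(x)e^{-n^2}\Big((|x|-n)^2+\frac{\epsilon_n^2}4\Big).
$$
This is a positive Schwartz function. On the shell $\big||x|-n\big|<\epsilon_n/2$, we have
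$$
u_0\leq\tfrac12e^{-n^2}\epsilon_n^2,\qquad
g=e^{-n^2}\Big(2+2(d-1)\frac{|x|-n}{|x|}\Big)\geq e^{-n^2}.
$$
Thus $F>\epsilon_n^{-2}$ there, and $M(\epsilon_n^{-2})\geq ce^{-2n^2}\epsilon_n$ with $c=c(d)>0$.
The term $\epsilon_n^4\|\nabla g\|^2$ in (\ref{lower}) is $o(e^{-2n^2}\epsilon_n^3)$. Hence there is $c'>0$ such that, for large $n$,
\[
\|\nabla U_{\epsilon_n}\|^2\geq c'e^{-2n^2}\epsilon_n^3\geq c'e^{n^2}\omega(\epsilon_n)^2\epsilon_n^3 .\qedhere
\]
\end{proof}

\begin{remark}
The intermediate rates are characterized in the same way. If $\Delta u_0\in H^1$ and $\frac32\leq s\leq2$, then
(\ref{universal}), (\ref{equiv}), (\ref{upper}), and (\ref{lower}) show that
$\|U_\epsilon\|_{H^1}=\mathcal{O}(\epsilon^s)$ if and only if $\mu(\lambda)=\mathcal{O}(\lambda^{-1-s})$.
\end{remark}

\begin{remark}
If $\Delta u_0\in L^\infty$, every ground state satisfies $\|U\|_{L^\infty}\leq C\epsilon^2\|\Delta u_0\|_{L^\infty}$
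with $C=C(d)$. Indeed, (\ref{weighted}) only requires $g\in L^2_{\rm loc}$. With $\chi=e^{-|x-x_0|/(2\epsilon)}$,
it bounds the mean of $|U|$ on $B_\epsilon(x_0)$ by $C\epsilon^2\|g\|_{L^\infty}$. By (\ref{eqU}) and Kato's inequality,
$|U|+\|g\|_{L^\infty}|x-x_0|^2/(2d)$ is subharmonic, and the mean value inequality gives the bound at $x_0$.
\end{remark}

We now apply the criterion to specific classes of confinement.

\begin{itemize}
\item Under (\ref{MP}), the function $F=-\frac12\Delta\log V+\frac14|\nabla\log V|^2$ belongs to $H^1\cap L^\infty$,
and $u_0$ and $\nabla u_0$ are bounded. Hence $\Delta u_0=u_0F\in H^1$ and $\mu(\lambda)=0$ for large $\lambda$.
We recover the error bound of Ref.~\cite{MP}, now with the leading correction (\ref{expansion})
and with uniqueness of the positive solution for every $\epsilon>0$.

\item For $V=(1+|x|^2)^{\alpha/2}$ with $\alpha>0$, the function $F$ is bounded and
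$$
\Delta u_0=\frac\alpha2(1+|x|^2)^{-\alpha/4-2}\Big[\Big(\frac\alpha2+2-d\Big)|x|^2-d\Big].
$$
Statement (a) therefore holds exactly when $\alpha>d-4$.

\item Let $V\in C^3$. Suppose that, for some $\delta\in[0,1/6)$, we have $|D^k\log V|\leq CV^\delta$ for $k=1,2,3$
and $V^{6\delta-1}\in L^1$. Then
$$
g^2+|\nabla g|^2+|F|^3/V\leq CV^{6\delta-1}.
$$
Thus $g\in H^1$ and $\mu=o(\lambda^{-3})$, and (\ref{expansion}) holds. No symmetry or convexity is needed.
The class contains $\exp(\alpha\sqrt{1+|x|^2})$, $\exp(\alpha|x|^2)$, and $\exp(\exp|x|^2)$, for all $\alpha>0$ and all $d$.

\item The same class contains $V=(1+\beta|x|^2)e^{\alpha|x|^2}$ with $\alpha,\beta>0$. This model has the explicit solution \cite{B2,MP}
$$
u=\frac{\epsilon_*\alpha}{\sqrt\beta}e^{-\alpha|x|^2/2}\quad\mbox{at}\quad
\epsilon=\epsilon_*:=\sqrt{\frac\beta{\alpha^2+d\alpha\beta}} .
$$
Being positive, it equals $u_0+U_{\epsilon_*}$ by Theorem~\ref{thm-branch}. The family $u_0+U_\epsilon$,
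$0\leq\epsilon\leq\epsilon_*$, is a continuous path in $H^1$ from the TF profile to this soliton.
This answers the question of Ref.~\cite{MP} affirmatively.
\end{itemize}

To summarize, the $H^1$ error of the TF approximation is of order $\epsilon^2$ exactly when
$\Delta u_0\in H^1$ and the TF mass of the region $\{\epsilon^2|\Delta u_0|>u_0\}$ is $\mathcal{O}(\epsilon^6)$.
Rapid growth of the confinement is not in itself an obstruction, while high and narrow barriers at large distances
can lower the exponent to $3/2$. Our proofs use the positivity of the solution through (\ref{picone}),
so the corresponding criteria for sign-changing states and for vortices remain open.

\end{document}
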